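# Aging of finite-momentum modes in ferromagnetic systems at criticality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the fluctuation-dissipation ratio $\mathcal X_q(t,s)$ of a mode with $q\neq0$ in the purely dissipative $O(N)$ model (Model A) quenched to its critical point. At one loop its long-time limit is known to be 1. We compute the limit $t\to\infty$ exactly at every even loop order $n-1$. It is a universal function $X_n(q^2s)$, which tends to 1 for $s\to\infty$. We then control the sum of all orders for the lattice model at weak coupling $g$. The ratio passes through an infinite sequence of plateaus and equals $X_n(q^2s)$ for $n(n-2)<q^2t/\ln(1/g)<n(n+2)$. Finally we prove that $\liminf_{\tau\to\infty}\liminf_{n\to\infty}X_n(\tau)<1$. Thus the equilibrium value found order by order does not survive the summation, in the weak-coupling long-time limit.

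## I. INTRODUCTION

A ferromagnet brought suddenly from a disordered state to its critical temperature never equilibrates, because its relaxation time is infinite [1,2]. The response $R_q(t,s)$ of the mode $q$ to a field applied at the earlier time $s$, and the correlation function $C_q(t,s)$, keep a dependence on the age $s$. The departure from equilibrium is measured by the fluctuation-dissipation ratio (FDR) [3–5]

$$
\mathcal X_q(t,s)=\frac{R_q(t,s)}{\partial_sC_q(t,s)},\qquad 
\mathcal X_q^\infty=\lim_{s\to\infty}\lim_{t\to\infty}\mathcal X_q(t,s). \tag{1.1}
$$

The temperature and the kinetic coefficient are set to one, so that $\mathcal X_q=1$ in equilibrium.

Calabrese and Gambassi [5] computed this ratio for the $O(N)$ Model A at first order in $\epsilon=4-d$. At criticality their result has two parts,

$$
\mathcal X^\infty_{q\neq0}=1,\qquad 
\mathcal X^\infty_{q=0}=\frac12\left(1-\frac\epsilon4\,\frac{N+2}{N+8}\right)+O(\epsilon^2). \tag{1.2}
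$$

They later carried the second part to two loops [6]. To our knowledge the first part has remained a one-loop statement. Reference [6] does not obtain the two-loop momentum dependence, and it lists a proof of $\mathcal X^\infty_{q\neq0}=1$ among the open problems (see [7] for a review). The usual justification is that a mode with $q\ne0$ has a finite relaxation time.

Two earlier observations call for caution. Mayer, Berthier, Garrahan and Sollich [8] found that Fourier modes of the *domain-wall density* of the Ising chain violate the fluctuation-dissipation theorem at large $t$, even when $q^2s\gg1$. In equilibrium hydrodynamics, Delacrétaz [9] showed that a diffusive mode decays more slowly by splitting into $n$ modes of momentum $q/n$, so that high loop orders dominate at late times.

In this work we combine this cascade with Brown's method for summing tree graphs at threshold [10], and apply it to the order parameter after a quench. We obtain three results for $q\neq0$.

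**(A)** If the perturbation series is truncated at any even order $n-1$, the limit $t\to\infty$ of the FDR is an explicit function $X_n(q^2s)$ at small $q$, and $\mathcal X_q^\infty=1$.

**(B)** In the full dynamics at weak coupling, the FDR takes the values $X_1,X_3,X_5,\dots$ in succession as $t$ grows.

**(C)** If $n\to\infty$ before $s\to\infty$, which is the order prescribed by Eq. (1.1), these values do not tend to 1.

Section II defines the model and the limits we take. Section III derives (A) and (B) and states (C) precisely. Section IV discusses the results and their range of validity. The Appendices contain a remainder estimate and the proof of (C).

## II. THE MODEL

We regularize the theory on the lattice $\mathbb Z^d$. The $N$-component field obeys

$$
\partial_t\varphi_x=\mathcal D_x+\xi_x,\qquad 
\mathcal D_x=\Delta\varphi_x-r\varphi_x-\frac g6\,\varphi_x^2\,\varphi_x , \tag{2.1}
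$$

with Gaussian noise $\langle\xi^i_x(t)\xi^j_y(t')\rangle=2\delta_{ij}\delta_{xy}\delta(t-t')$. The initial condition is $\varphi(0)=0$, the fixed point that describes a disordered initial state [2]. The thermodynamic limit is taken first, from periodic boxes.

We put $r=g\mu$ with $|\mu|\le\mu_0$, and all estimates are uniform in $\mu$. This covers the critical point for $d>2$, where $r_c=O(g)$. The mass term is treated as a two-leg vertex of order $g$.

Perturbation theory is generated by the action $\int dt\sum_x[\tilde\varphi\cdot(\partial_t\varphi-\mathcal D)-\tilde\varphi^2]$, where $\tilde\varphi$ is the response field. For $t\ge s$ the propagators are

$$
R^0_k(t,s)=e^{-\omega(k)(t-s)},\qquad 
C^0_k(t,s)=R^0_k(t,s)\,\frac{1-e^{-2\omega(k)s}}{\omega(k)}, \tag{2.2}
$$

with $\omega(k)=4\sum_\nu\sin^2(k_\nu/2)$. Gaussian integration by parts gives $\langle\varphi(t)\xi(s)\rangle=2R(t,s)$. Hence both functions in Eq. (1.1) have the form

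$$
G_q(t,s)=\langle\varphi_q(t)\,O_{-q}(s)\rangle,\qquad 
O=\tilde\varphi\ \text{ for }R_q,\qquad O=2\tilde\varphi+\mathcal D\ \text{ for }\partial_sC_q . \tag{2.3}
$$

We write $G_q=\sum_Lg^LG_q^{(L)}$, where $L$ is the loop order.

### A. Scaling forms

At criticality and small $q$ the FDR depends on $q^zt$ and $q^zs$, with $z=2+O(g^2)$ [2,5]. The interaction will turn out to change its behavior at $q^2t\sim\ln(1/g)$. We therefore define

$$
\bar{\mathcal X}(\lambda,\tau)=\lim_{q\to0}\,\lim_{g\to0}\,
\mathcal X_q\!\left(t=\frac{\lambda\ln(1/g)}{q^2},\ s=\frac{\tau}{q^2}\right). \tag{2.4}
$$

Here $t/s\to\infty$ for every $\lambda>0$. The weak-coupling form of the limit (1.1) is $\lambda\to\infty$ followed by $\tau\to\infty$.

### B. Gaussian FDR

Equation (2.2) gives $\mathcal X^0_q=(1+e^{-2\omega(q)s})^{-1}$. The one-loop correction of Ref. [5] is also independent of $t$. If these expressions were valid uniformly in $t$, we would have $\bar{\mathcal X}=(1+e^{-2\tau})^{-1}$ for all $\lambda$, which tends exponentially to 1.

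## III. MULTI-LOOP FDR

In this section $s>0$ is fixed and $0<\max_\nu|q_\nu|<\pi/2$. The symbol ${\rm poly}(t)$ denotes a polynomial independent of $g$ and $\mu$.

### A. Slowest decay at a given order

The minimum of $\sum_{i=1}^m\omega(k_i)$ over momenta with $\sum_ik_i=q$ (mod $2\pi$) is

$$
E_m=m\,\omega(q/m). \tag{3.1}
$$

Indeed, the problem separates in the components $\nu$. Comparison with the choice $(q,0,\dots,0)$ shows that a minimizer has $|k_{i\nu}|<\pi/2$, where $\omega$ is strictly convex. So the minimizer is $k_i=q/m$, and it is unique and nondegenerate. Strict convexity and $\omega(0)=0$ also give

$$
E_1>E_3>E_5>\dots,\qquad \omega(mq/n)>m\,\omega(q/n)\quad(1<m\le n). \tag{3.2}
$$

Take a diagram of order $L$, fix the times of its vertices, and cut it at a time $v\in(s,t)$. In the part earlier than $v$, consider the connected component that contains $O(s)$. Let $m(v)$ be the number of cut lines attached to this component. This number is odd, and these lines carry total momentum $q$.

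If the component has $V_-$ vertices, then $m(v)\le2V_-+1$, with equality only for a tree of quartic vertices. The terms of order $g$ in $O$ are counted as vertices.

The part later than $v$ is connected, since each of its vertices is joined to $\varphi(t)$ by a chain of response lines. If it has $V_+$ vertices, at most $2V_++1$ lines are cut. Since $V_-+V_+\le L$,

$$
m(v)\le L+1. \tag{3.3}
$$

Equality holds only if both parts are quartic trees with $L/2$ vertices each and the diagram contains nothing else.

By Eq. (2.2), a line of momentum $k$ and duration $\ell$ is bounded by $(1+2t)e^{-\omega(k)\ell}$. The integrand of the diagram is therefore bounded by

$$
{\rm poly}(t)\,\exp\Big[-\int_s^tdv\,E_{m(v)}\Big]. \tag{3.4}
$$

The momentum integrals are over a compact set, and each time integral is over $[0,t]$. Hence

$$
|G^{(L)}_q|\le{\rm poly}(t)\,e^{-E_m t},\qquad m=\text{largest odd integer}\le L+1 . \tag{3.5}
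$$

### B. Amplitude of the slowest decay

Let $n$ be odd and $L=n-1$. The times $v$ with $m(v)=n$ form a single interval, the one between the two middle vertices. If this interval does not contain $t/2$, its length is at most $t/2$. By Eq. (3.4) such configurations contribute an amount exponentially smaller than $e^{-E_nt}$.

In the remaining configurations two trees are joined by $n$ lines at time $t/2$. The cut lines factorize exactly, because for $v<t/2<v'$

$$
R^0(v',v)=R^0(v',t/2)R^0(t/2,v),\qquad C^0(v',v)=R^0(v',t/2)C^0(t/2,v).
$$

Up to exponentially smaller terms, then,

$$
g^{n-1}G_q^{(n-1)}=\int_{k_1+\dots+k_n=q}\mathcal F_{\mathbf k}(t/2)\cdot\mathcal P_{\mathbf k}(t/2,s). \tag{3.6}
$$

Here $\mathcal F_{\mathbf k}$ is the kernel of degree $n$ in the expansion of the noiseless, massless solution of Eq. (2.1) in its initial datum. The factor $\mathcal P_{\mathbf k}$ is the connected tree-level function $\langle O_{-q}(s)\varphi_{k_1}(t/2)\cdots\varphi_{k_n}(t/2)\rangle$. The dot contracts the $O(N)$ indices. Only $\mathcal P$ depends on $O$ and $s$.

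The argument leading to Eq. (3.4) also restricts the integral to a small neighborhood of $k_i=q/n$. In this neighborhood, by Eq. (3.2), every subset $I$ of at least three legs satisfies

$$
\omega\Big(\sum_{i\in I}k_i\Big)>\sum_{i\in I}\omega(k_i). \tag{3.7}
$$

The trees $\mathcal P$ are generated by the stationary point of the action with a source $j$ coupled to $\varphi(t/2)$:

$$
\partial_v\varphi=\Delta\varphi-\frac g6\varphi^2\varphi+2\tilde\varphi,\qquad
-\partial_v\tilde\varphi=\Delta\tilde\varphi-\frac g6\big[\varphi^2\tilde\varphi+2(\varphi\cdot\tilde\varphi)\varphi\big], \tag{3.8}
$$

with $\varphi(0)=0$ and $\tilde\varphi(t/2)=j$. On this solution the two choices of $O$ are $\tilde\varphi(s)$ and $\partial_s\varphi(s)$.

Multiply the source of leg $i$ by $e^{\omega(k_i)t/2}$ and solve Eq. (3.8) by iteration. By induction, the term multilinear in the legs of $I$ is $O(\exp[v\sum_{i\in I}\omega(k_i)])$. Condition (3.7) then makes every time integral converge as $t\to\infty$, uniformly in the neighborhood. The same holds for $\mathcal F$. Each factor in Eq. (3.6) is therefore $\exp[-\frac t2\sum_i\omega(k_i)]$ times an amplitude that converges uniformly to a continuous function of $\mathbf k$. By Laplace's method only its value at $k_i=k=q/n$ is needed.

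At this point the amplitudes are symmetric in the $n$ indices, so a single source $j=\boldsymbol\zeta\,e^{ikx+\omega(k)t/2}$ with $\boldsymbol\zeta\in\mathbb R^N$ determines them. Write

$$
(\varphi,\tilde\varphi)=\sum_{m\ {\rm odd}}(-g\boldsymbol\zeta^2/6)^{(m-1)/2}\,\boldsymbol\zeta\,e^{imkx}\,(f_m,a_m),\qquad \omega_m=\omega(mk).
$$

For $t\to\infty$, Eq. (3.8) becomes $a_1(s)=e^{\omega_1s}$ and

$$
\begin{aligned}
a_m(s)&=\int_s^\infty dv\,e^{-\omega_m(v-s)}\,3(f^2a)_m(v)\qquad(3\le m\le n),\\
f_m(s)&=\int_0^sdv\,e^{-\omega_m(s-v)}\,\big[2a_m+(f^3)_m\big](v)\qquad(1\le m\le n).
\end{aligned} \tag{3.9}
$$

Products are convolutions over odd indices, for example $(f^2a)_m=\sum_{i+j+l=m}f_if_ja_l$. They involve only indices smaller than $m$. All the functions are positive for $s>0$.

The amplitude of $\mathcal F$ has the same tensor structure, with a coefficient $c_n>0$ given by $c_1=1$ and $c_m=(c^3)_m/(\omega_m-m\omega_1)$. The index contraction is thus the squared norm of a real tensor, and the two signs cancel. Consequently, for $t\to\infty$,

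$$
\begin{pmatrix}R_q^{(n-1)}\\ \partial_sC_q^{(n-1)}\end{pmatrix}
=A_n\,t^{-(n-1)d/2}\,e^{-E_nt}\left[\begin{pmatrix}a_n(s)\\ \dot f_n(s)\end{pmatrix}+o(1)\right], \tag{3.10}
$$

with the same constant $A_n(q,N,d)>0$ in both lines.

As a check, take $n=3$. Then $a_3$ is the sunset diagram with one response line and two correlators, and the term $(f^3)_3$ is the sunset with three correlators. Their relative weight $3:1$ agrees with the combinatorial factors $(N+2)/6$ and $(N+2)/18$ [6].

### C. Long-time FDR at even orders

Truncate $R_q$ and $\partial_sC_q$ after order $g^{n-1}$. By Eqs. (3.5) and (3.10) the last term dominates at large $t$, and

$$
\lim_{t\to\infty}\mathcal X_q(t,s)\big|_{n-1\ \rm loops}=\frac{a_n(s)}{\dot f_n(s)}. \tag{3.11}
$$

Put $b_m=\dot f_m-a_m$. Differentiating Eq. (3.9) gives

$$
\dot a_m=\omega_ma_m-3(f^2a)_m,\qquad 
\dot b_m=-\omega_mb_m+3(f^2b)_m,\qquad b_m(0)=a_m(0). \tag{3.12}
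$$

Hence $b_m>0$ and $b_1=e^{-\omega_1s}$, and by induction $b_m=O(e^{(m-2)\omega_1s})$. Keeping only the term $f_1^2a_{m-2}$ in Eq. (3.9) shows that $a_m\geq{\rm const}\cdot e^{m\omega_1s}$ at large $s$. The ratio (3.11) is therefore $1-O(e^{-2\omega(q/n)s})$, so **$\mathcal X_q^\infty=1$ at every even loop order.** The rate of approach, however, vanishes as $n\to\infty$.

For $q\to0$ at fixed $\tau=q^2s$ we have $\omega_m/\omega_1\to m^2$. From now on we set $\omega_m=m^2$ and use the time $u=\tau/n^2$. The ratio (3.11) becomes a function $X_n(\tau)$ that depends on neither $N$ nor $d$.

With $w_m=a_m-b_m$, Eqs. (3.9) and (3.12) give

$$
m^2f_m=w_m+(f^3)_m,\qquad m^2w_m=\ddot f_m+3(f^2w)_m,\qquad 
X_n=\frac12\left(1+\frac{w_n}{\dot f_n}\right). \tag{3.13}
$$

Let $S=\sinh u$, so that $f_1=w_1=2S$. For $m\geq3$,

$$
(m^4-\partial_u^2)f_m=m^2(f^3)_m+3(f^2w)_m .
$$

The conditions $f_m(0)=0$ and $f_m=O(e^{mu})$ select a unique solution. Since

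$$
(m^4-\partial_u^2)S^j=(m^4-j^2)S^j-j(j-1)S^{j-2},
$$

induction shows that $f_m$ is an odd polynomial in $S$ of degree $m$ with nonnegative coefficients. By the second equation in (3.13), so is $w_m$. In particular $f_m$, $w_m$ and $a_m=(\dot f_m+w_m)/2$ have nonnegative Taylor coefficients in $u$, and $\frac12<X_n<1$ for $\tau>0$.

The first polynomials are

$$
f_3=\tfrac43S^3+\tfrac1{10}S,\qquad f_5=\tfrac45S^5+\tfrac{37}{385}S^3+\tfrac{37}{40040}S .
$$

They give the Gaussian, two-loop and four-loop functions

$$
\begin{aligned}
2X_1-1&=\tanh u, && u=\tau,\\
2X_3-1&=\frac{9+40S^2}{1+40S^2}\,\tanh u, && u=\tau/9,\\
2X_5-1&=\frac{925+48152S^2+160160S^4}{37+11544S^2+160160S^4}\,\tanh u, && u=\tau/25 .
\end{aligned} \tag{3.14}
$$

This completes (A).

### D. Sum of all orders

Appendix A proves that the exact functions satisfy, for every $M$,

$$
\Big|G_q-\sum_{L<M}g^LG_q^{(L)}\Big|\le g^M\,{\rm poly}(t)\qquad(0\le g\le1,\ gt\le1). \tag{3.15}
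$$

Set $t=\lambda q^{-2}\ln(1/g)$. By Eq. (3.10), the order $L=m-1$ with $m$ odd has size $g^{e_m}$ up to powers of $\ln(1/g)$, where

$$
e_m=m-1+\lambda E_m/q^2\ \xrightarrow{\,q\to0\,}\ m-1+\lambda/m .
$$

By Eq. (3.5), the next order $L=m$ is at most $g^{e_m+1}$, again up to logarithms.

For $n(n-2)<\lambda<n(n+2)$, the expression $m-1+\lambda/m$ has its unique minimum over odd $m$ at $m=n$. Only finitely many $m$ can compete, so the same is true of $e_m$ at small $q$. Choose $M>e_n$ in Eq. (3.15). Then the order $n-1$ dominates all other orders and the remainder as $g\to0$. This proves (B):

$$
\boxed{\ \bar{\mathcal X}(\lambda,\tau)=X_n(\tau)\quad\text{for }\lambda>0,\quad n(n-2)<\lambda<n(n+2),\quad n=1,3,5,\dots\ } \tag{3.16}
$$

The Gaussian value holds only for $\lambda<3$. The next plateaus occupy $3<\lambda<15$ and $15<\lambda<35$.

The limit $\lambda\to\infty$ is the limit $n\to\infty$ at fixed $\tau$. Appendix B proves the following form of (C). *There are absolute constants $c>0$, $\Theta>1$ and $T_0$ such that every interval $[T,\Theta T]$ with $T\geq T_0$ contains a point $\tau$ at which $\liminf_{n\to\infty}X_n(\tau)\le1-c$.* With $\lambda$ ranging over the plateaus, it follows that

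$$
\boxed{\ \frac12\le\liminf_{\tau\to\infty}\ \liminf_{\lambda\to\infty}\ \bar{\mathcal X}(\lambda,\tau)\le1-c<1 .\ } \tag{3.17}
$$

## IV. DISCUSSION

We have extended the first part of Eq. (1.2) from one loop to every even loop order, and shown that it fails when the orders are summed at weak coupling. The two statements are compatible because the limits $n\to\infty$ and $s\to\infty$ do not commute. The signal that survives to time $t$ is carried by $n$ modes of momentum $q/n$, and $n$ grows without bound with $t$. A mode with $q\neq0$ thus keeps probing wavelengths that were not equilibrated at time $s$.

The effect is already visible in Eq. (3.14). At $q^2s=5$ the Gaussian ratio is $0.99995$, whereas $X_3\simeq0.89$ and $X_5\simeq0.90$. For $\tau\to0$ every $X_n$ tends to $1/2$, the zero-momentum value at $\epsilon=0$.

The derivation of Eq. (3.10) uses only the convexity of $\omega$ and a momentum cutoff. It applies equally to the continuum perturbation series in $d=4-\epsilon$. There the fixed-point coupling is proportional to $\epsilon$, and $\ln(1/\epsilon)$ replaces $\ln(1/g)$. The nonperturbative estimate (3.15) is proved for the lattice model.

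In the high-temperature phase the conclusion of Ref. [5] survives the summation. A fixed mass $r_0>0$ changes $\omega$ into $r_0+\omega$, and $E_m=m[r_0+\omega(q/m)]$. This is convex in $m$ and has a first minimum at a finite odd $n_*$. For $n\le n_*$, convexity gives $E_{n/m}>E_n$ for $3\le m\le n$, which is the inequality $\omega_m>m\omega_1$ used above. The sequence of plateaus therefore ends at $n_*$, and on the last one the ratio tends to 1 as $s\to\infty$.

Three points are not settled here.

1. Equation (3.17) concerns the limit (2.4), in which $t\to\infty$ together with $g\to0$. We do not control $t\to\infty$ at fixed $g$.
2. We have not proved that $X_n(\tau)$ converges as $n\to\infty$, nor computed $c$. Equation (3.14) suggests a limiting ratio near $0.9$, but this is only an extrapolation.
3. The value at $q=0$ is not addressed. For it we refer to the two-loop result [6].

On the plateau $n$ the functions $R_q$ and $\partial_sC_q$ are of order $g^{n-1+\lambda/n}$, so $X_3$ is the natural target for a numerical test.

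## APPENDIX A: REMAINDER OF THE PERTURBATION SERIES

We prove Eq. (3.15) in a periodic box, with bounds independent of its size. Each diagram tends to its infinite-volume value, so the estimate passes to any thermodynamic limit. Note that $|r|t\le\mu_0$.

*Moments.* Apply Itô's formula to $|\varphi_x|^{2j}$. The quartic term is nonpositive. The average of the Laplacian term is also nonpositive, by translation invariance and Hölder's inequality. Thus

$$
\partial_t\langle|\varphi_x|^{2j}\rangle\le2j|r|\,\langle|\varphi_x|^{2j}\rangle+{\rm const}\,\langle|\varphi_x|^{2j-2}\rangle ,
$$

and every moment is bounded by ${\rm poly}(t)$.

*Linearized flow.* The matrix $J_{xy}(v,v')=\partial\varphi_x(v)/\partial\varphi_y(v')$ solves the heat equation with the symmetric matrix potential

$$
U_x=r+\tfrac g6\big(\varphi_x^2+2\varphi_x\varphi_x^T\big)\geq r .
$$

By the Feynman–Kac formula, for every realization of the noise,

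$$
\|J_{xy}(v,v')\|\le e^{\mu_0}\,\big[e^{(v-v')\Delta}\big]_{xy}. \tag{A1}
$$

The heat kernel on the right sums to one over $x$ or over $y$.

*Derivatives in $g$.* At fixed noise and fixed $\mu$,

$$
\begin{aligned}
\partial_g\varphi_x(v)&=-\int_0^vdv'\sum_yJ_{xy}(v,v')\big(\mu\varphi_y+\tfrac16\varphi_y^2\varphi_y\big)(v'),\\
\partial_gJ_{xy}(v,v')&=-\int_{v'}^vdv''\sum_{x'}J_{xx'}(v,v'')\,\frac{dU_{x'}(v'')}{dg}\,J_{x'y}(v'',v').
\end{aligned}
$$

By iteration, $\partial_g^MJ_{xy}$ is a finite sum of tree-shaped integrals, with a factor $J$ on each edge and a polynomial in $\varphi$ at each vertex. Equation (A1), the moment bounds and Hölder's inequality give

$$
\sum_x\langle\|\partial_g^MJ_{xy}\|^2\rangle^{1/2}\le{\rm poly}(t). \tag{A2}
$$

By translation invariance the same holds for the sum over $y$. The same argument bounds the $g$-derivatives of $J'_{y}(s,v)=\partial\mathcal D_0(s)/\partial\varphi_y(v)$, summed over $y$.

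*Conclusion.* The response function is $R_x=\langle J_{x0}(t,s)\rangle$. Let $\langle\cdot\rangle_v$ denote the average over the noise after time $v$. The Clark–Ocone formula [11] gives

$$
\langle\varphi_x(t)\,\mathcal D_0(s)^T\rangle=2\int_0^sdv\sum_y\Big\langle\,\langle J_{xy}(t,v)\rangle_v\,\langle J'_y(s,v)\rangle_v^T\,\Big\rangle .
$$

The average $\langle\cdot\rangle_v$ commutes with $\partial_g$ and does not increase mean-square norms. Leibniz's rule, the Cauchy–Schwarz inequality and Eq. (A2) then give $\sum_x|\partial_g^MG_x|\le{\rm poly}(t)$ for both choices of $O$. Taylor's theorem on $[0,g]$ yields Eq. (3.15).

## APPENDIX B: THE LIMIT OF LARGE $n$

We work with Eqs. (3.9), (3.12) and (3.13) at $\omega_m=m^2$. For any sequence $h_m(u)$ put $h(y,u)=\sum_mh_m(u)e^{my}$, and let a prime denote $\partial_y$. The letters $C$ and $c$ denote positive absolute constants.

Let $\alpha_m=a_m(0)=b_m(0)$. The positivity properties of Sec. III C give

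$$
\begin{gathered}
\alpha_me^{-m^2u}\le b_m\le a_m\le\alpha_me^{m^2u},\qquad 2\alpha_mu\le f_m\le2u\,a_m,\\
a_m\le\dot f_m,\qquad (f^3)_m\le m^2f_m\le a_m+(f^3)_m .
\end{gathered} \tag{B1}
$$

Since $1-X_m=b_m/\dot f_m$, we need a lower bound on $b$ relative to $\dot f$. We obtain it by showing that both generating functions diverge like a double pole. Steps 1 and 3 use a priori bounds of Keller–Osserman type [12], and Step 1 uses the test-function method [13].

**Step 1: the initial time.** Let $y_0$ be the abscissa of convergence of $\alpha(y)$. Put $\hat f_m=\sup_ue^{-mu}f_m$ and $\hat a_m=\sup_ue^{-mu}a_m$. Then $\hat f_1=\hat a_1=1$, and for $m\geq3$

$$
\hat a_m\le\tfrac12(\hat f^2\hat a)_m,\qquad \hat f_m\le\tfrac19\big[\hat a_m+(\hat f^3)_m\big].
$$

Both sequences are majorized by the coefficients of the analytic solution of $\phi=e^y+\phi^3$. Hence $y_0>-\infty$.

Equation (3.13) gives $f_m=2\alpha_m(u+m^4u^3/6+\dots)$. The coefficient of $u^3$ in $w_m=m^2f_m-(f^3)_m$ is nonnegative, so $m^6\alpha_m\geq24(\alpha^3)_m$. Thus $\alpha^{(6)}\geq24\alpha^3$ for $y<y_0$.

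Let $\chi$ be a fixed smooth bump, rescaled to an interval $(y,y+\ell)$ below $y_0$. Then $|(\chi^9)^{(6)}|\le C\ell^{-6}\chi^3$. Integration by parts and Hölder's inequality give

$$
I\equiv\int\alpha^3\chi^9\le C\ell^{-6}\int\alpha\chi^3\le C\ell^{-16/3}I^{1/3},
$$

so $I\le C\ell^{-8}$. Since $\alpha$ is increasing, $I\geq c\,\ell\,\alpha(y)^3$. Therefore $\alpha(y)\le C\ell^{-3}$, and in particular $y_0$ is finite.

Multiplying all coefficients of index $m$ by $e^{my_0}$ changes neither the equations nor $X_m$. We may thus take $y_0=0$, and

$$
\alpha(y)\le C|y|^{-3}\qquad(y<0). \tag{B2}
$$

**Step 2: later times.** Let $Y(u)=K\sqrt u+u$. We claim that for a large enough absolute constant $K$, and all $u>0$,

$$
f(-Y(u),u)\le u^{-1/2},\qquad a(-Y(u),u)\le u^{-3/2}. \tag{B3}
$$

We prove this for the sums over $m\le M$, by induction on $M$. Call $m$ *low* if $m\le1+3K/(4\sqrt u)$, and *high* otherwise.

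For low $m$ we have $m^2u\le mY(u)-mK\sqrt u/4$. By Eqs. (B1) and (B2), the low indices contribute at most $CK^{-3}u^{-3/2}$ to $a$ and $CK^{-3}u^{-1/2}$ to $f$.

For high $m$ we have $m\geq3$ and $m^2-m\dot Y(u)\geq3K^2/(16u)$. Since $Y$ is concave, Eq. (3.9) gives

$$
a_m(u)e^{-mY(u)}\le\int_u^\infty dv\,e^{-3K^2(v-u)/(16u)}\,3(f^2a)_m(v)\,e^{-mY(v)} .
$$

The right side contains only indices $\le M-2$. By the induction hypothesis, the high indices contribute at most $16K^{-2}u^{-3/2}$ to $a$. By the last inequality in (B1), they contribute at most $\frac{16}{9}K^{-2}(1+16K^{-2})u^{-1/2}$ to $f$. For large $K$ the induction closes.

**Step 3: the singularity at a fixed time.** Fix $\sigma\in(0,1]$. Replace the index $m$ by $p=m\sqrt\sigma$, the variables $(u,y)$ by $(u/\sigma,\,y/\sqrt\sigma)$, the function $f$ by $\sigma^{1/2}f$, and $a,b,w,\alpha$ by $\sigma^{3/2}$ times themselves. The equations and (B1) keep their form, and

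$$
1-X_m(p^2)=b_p(1)/\dot f_p(1).
$$

No constant below depends on $\sigma$. Equation (B3) at the new time $u=e$ gives $f(1-H,e)\le1$, where $H=1+K\sqrt e+e$.

Apply the inequality $j\le pH+e^{j-pH}$ to each term $u^j$ of the Taylor series of $f_p$. Its coefficients are nonnegative, so

$$
\dot f_p(1)\le pHf_p(1)+e^{-pH}f_p(e). \tag{B4}
$$

Let $F(y)=f(y,1)$, let $y_c$ be its abscissa of convergence, and put $\delta=y_c-y$. Since $2\alpha_p\le f_p(1)\le f_p(e)$, we have $1-H\le y_c\le0$. Equations (B1) and (B4) give, for $y<y_c$,

$$
\dot f(y,1)\le HF'+1,\qquad F^3\le F''\le F^3+HF'+1 . \tag{B5}
$$

The upper bound on $F''$ also holds for every partial sum $F_M$, at all $y\le1$.

Multiply $F''\geq F^3$ by $F'$ and integrate from $-\infty$. This gives $F'\geq F^2/\sqrt2$, and a second integration gives $F\le\sqrt2/\delta$. By convexity, $F'(y)\le2F(y+\delta/2)/\delta\le C\delta^{-2}$. With Eq. (B5) we obtain

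$$
3F^2\le\frac6{\delta^2},\qquad 
\dot f(y,1)\le\frac C{\delta^2}\ \ (\delta\le1),\qquad 
\sum_{p\le P}a_p(1)e^{py_c}\le CP^2\ \ (P\geq1). \tag{B6}
$$

The last bound follows from the second at $\delta=1/P$.

We also need a lower bound on $F'$. Suppose that $\delta F(y)\le1/32$ and $\delta^2F'(y)\le1/32$ at some $\delta\le1$. The function $Z(x)=\delta F_M(y+\delta x)$ then obeys

$$
Z''\le Z^3+H\delta Z'+\delta^3\quad(0\le x\le2),\qquad Z(0),Z'(0)\le1/32 .
$$

Let $\delta$ be smaller than a suitable absolute constant $\delta_0$. Then $Z''\le1/32$ as long as $Z,Z'\le1/4$, so these two bounds persist up to $x=2$. This bounds $F_M(y_c+\delta)$ uniformly in $M$, which contradicts the definition of $y_c$. One of the two suppositions must therefore fail. In either case, using $F'\geq F^2/\sqrt2$,

$$
F'(y)\geq c_1\delta^{-2}\qquad(\delta\le\delta_0). \tag{B7}
$$

**Step 4: lower bound on $b$.** Define

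$$
(\mathcal Lh)_p=\dot h_p+p^2h_p-3(f^2h)_p .
$$

This system is triangular in $p$. Hence $h(0)\geq0$ and $\mathcal Lh\geq0$ on $[0,1]$ imply $h\geq0$ there, coefficient by coefficient.

Equation (3.12) says that $\mathcal Lb=0$, so $\mathcal L(ub)=b$. Multiplying $\dot f_p+p^2f_p-(f^3)_p=2a_p$ by $p$ gives $(\mathcal Lf')_p=2pa_p$, where $f'$ has coefficients $pf_p$.

Fix $P\geq1$. Let $\Gamma_p\geq0$ be the time-independent solution of

$$
p^2\Gamma_p=3\big(f(1)^2\Gamma\big)_p+2p\,a_p(1)\,\mathbf 1_{p>P}.
$$

Because $f$ and $a$ increase with $u$, we have $(\mathcal L\Gamma)_p\geq2pa_p(u)\mathbf 1_{p>P}$ on $[0,1]$. For $p\le P$, Eq. (B1) gives $2pa_p\le2Pe^{2P^2}b_p$. The comparison principle therefore applies to $h=2Pe^{2P^2}ub+\Gamma-f'$. At $u=1$ it yields

$$
2Pe^{2P^2}\,b(y,1)\geq F'(y)-\Gamma(y). \tag{B8}
$$

By Eq. (B6), every partial sum of $\Gamma$ satisfies $\Gamma''\le6\Gamma/\delta^2+Q$, where $Q(y)=\sum_{p>P}2pa_p(1)e^{py}$. Equivalently,

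$$
(\delta^3\Gamma'+3\delta^2\Gamma)'\le\delta^3Q .
$$

Integrate from $y=-\infty$, drop the term $\delta^3\Gamma'\geq0$, and use the last bound of (B6) on dyadic blocks of $p$:

$$
3\delta^2\Gamma\le\int_0^\infty d\delta\,\delta^3Q=12\sum_{p>P}p^{-3}a_p(1)e^{py_c}\le\frac CP .
$$

Choose the absolute constant $P$ so large that $\Gamma\le c_1/(2\delta^2)$. Equations (B7) and (B8) then give

$$
b(y,1)\geq c_2\delta^{-2}\qquad(\delta\le\delta_0). \tag{B9}
$$

**Step 5: back to the coefficients.** Let $0<\kappa<\kappa'$ and $\delta\le\min(\kappa,\delta_0)$. Use $b_p\le a_p\le\dot f_p$ and Eq. (B6).

The indices $p<\kappa/\delta$ contribute at most $C\kappa^2\delta^{-2}$ to $b(y,1)$. The indices $p>\kappa'/\delta$ contribute at most $e^{-\kappa'/2}\dot f(y+\delta/2,1)\le Ce^{-\kappa'/2}\delta^{-2}$.

Fix $\kappa$ small and $\kappa'$ large. By Eq. (B9), the window $\kappa/\delta\le p\le\kappa'/\delta$ then contributes at least $c_2/(2\delta^2)$ to $b(y,1)$. It contributes at most $C\delta^{-2}$ to $\dot f(y,1)$. Hence $b_p(1)\geq c\,\dot f_p(1)$ for some $p$ in the window.

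Put $T=\kappa^2/\delta^2$ and $\Theta=(\kappa'/\kappa)^2$. We have shown that for every $T\geq T_0$ and every $\sigma\in(0,1]$ there is an odd $m$ with

$$
T\le m^2\sigma\le\Theta T,\qquad X_m(m^2\sigma)\le1-c . \tag{B10}
$$

Finally, the functions $X_m$ are equicontinuous. In the original variables,

$$
\partial_uX_m=\frac{\dot a_m}{\dot f_m}-X_m\frac{\ddot f_m}{\dot f_m},
$$

and both terms lie in $[0,m^2]$ by Eqs. (3.12) and (3.13). So $|dX_m/d\tau|\le1$.

Let $\sigma\to0$ in Eq. (B10). Then $m\to\infty$, and along a subsequence $m^2\sigma$ converges to some $\tau\in[T,\Theta T]$. At this point $\liminf_mX_m(\tau)\le1-c$, which proves (C).
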